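\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,stmaryrd,cmll}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}
\newtheorem*{notations}{Notations}

\newcommand{\sm}[1]{\llbracket #1 \rrbracket}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ax}{\mathit{ax}}

\title{A short proof that the relational model is injective\\
for Multiplicative Exponential Linear Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Carvalho proved that a cut-free proof-structure of Multiplicative
Exponential Linear Logic (MELL) is determined by its relational
interpretation, and even by two of its points. We give a short,
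self-contained proof. A box that has been opened into more copies than the
whole net had ports can be closed again by Euclidean division, and a
minimality argument reduces injectivity to this case.
\end{abstract}

A model is \emph{injective} when it identifies two proofs only if
cut-elimination does. For the simply-typed $\lambda$-calculus, the prototype
of such a result is Friedman's completeness theorem \cite{Friedman}. For
Linear Logic \cite{Girard}, the question concerns MELL proof-nets in the
syntax of Danos and Regnier \cite{DR}, where a single link of arbitrary arity
stands for dereliction, weakening and contraction.

Tortora de Falco \cite{TdF} showed that the multiset-based coherence model is
not injective and conjectured that the relational model is. De Carvalho and
Tortora de Falco \cite{dCTdF} proved that the interpretation determines
everything except the grouping of doors into boxes, which settles the case of
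connected proof-nets; in that case two copies of each box are enough
\cite{GPT16}. The full conjecture was proved by de Carvalho \cite{dC}. The
detailed version of his proof, extended to Taylor expansions of nets with
cuts, is the 73-page article \cite{dC18}. We know of no other proof.

De Carvalho uses a \emph{$k$-injective} experiment: the numbers of copies
taken of the various occurrences of boxes are pairwise distinct powers of a
large integer $k$. He rebuilds the boxes from the innermost ones outwards,
through nets that are only partly expanded. He recognizes the doors of a box
by the base-$k$ digits of their arities, and its content by the digits of the
numbers of isomorphic connected components. We owe all these ideas to him. The
hard part of his proof is to show that the digits have the intended meaning
when the contributions of many nested boxes are mixed together. Two
observations make that analysis unnecessary.
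\begin{itemize}
\item Open a \emph{single} box into $n$ copies, where $n$ exceeds the size of
the \emph{whole} net. Then its doors are the ports of arity at least $n$, and
its inside and outside are a quotient and a remainder modulo $n$
(Lemma~\ref{lem:cancel}). Nothing has to be known about the other boxes.
\item A $k$-injective experiment is a sequence of such openings as soon as
inner boxes receive more copies than the boxes around them. We need this for
both of the nets being compared, although we can choose the experiment of only
one. But it holds for every \emph{smallest} $k$-injective experiment: if an
inner box has the smaller number, give that number to the outer box and
discard the copy in which it was used (Lemma~\ref{lem:prune}).
\end{itemize}

Section~\ref{sec:syntax} defines proof-structures and
Section~\ref{sec:experiments} their experiments. Section~\ref{sec:step} proves
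injectivity (Theorem~\ref{thm:main}). Units, weakenings and axioms are
allowed, no correctness or connectedness is assumed, and the same proof covers
the typed and the untyped framework. Appendix~\ref{app:two} shows that two
points suffice (Theorem~\ref{thm:two}), and Appendix~\ref{app:dictionary}
checks that our definitions agree with those of \cite{dC}. The proofs of the
two theorems use no result from the literature.

\begin{notations}
We write $|E|$ for the cardinality of a finite set $E$ and
$[\alpha_1,\dots,\alpha_n]$ for a finite multiset. The letter $k$ always
denotes an integer greater than $1$.
\end{notations}

\section{Syntax}\label{sec:syntax}

As in \cite{GPT20}, we present a net as a single graph together with a
function giving the innermost box of each port. A box is named by its main
door, which lies outside it. The symbol $\star$ stands for depth $0$.

\begin{definition}\label{def:net}
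A \emph{net} $S$ consists of the following data.
\begin{itemize}
\item A finite rooted forest whose nodes, the \emph{ports}, are labelled by
$\ax$, $1$, $\bot$, $\otimes$, $\parr$, $\oc$ or $\wn$. The roots are the
\emph{conclusions}. The parent of a port is its \emph{target}, its children
are its \emph{premises}, and their number is its \emph{arity}. Ports labelled
by $\ax$, $1$ or $\bot$ have no premise. Ports labelled by $\otimes$ or
$\parr$ have two, a left one and a right one.
\item A partition of the $\ax$-ports into pairs, the \emph{axioms}.
\item A set $\mathcal{B}$ of $\oc$-ports, the \emph{boxes}, and for each port
$p$ a \emph{home} $b(p)\in\mathcal{B}\cup\{\star\}$, such that the sequence
$b(p),b(b(p)),\dots$ ends with $\star$. We say that $p$ is \emph{inside} each
term of this sequence.
\end{itemize}
We require that:
\begin{enumerate}
\item[(N1)] conclusions have home $\star$, and the two ports of an axiom have
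the same home;
\item[(N2)] a box $o$ has exactly one premise, whose home is $o$;
\item[(N3)] the premises of a $\wn$-port $p$ are inside $b(p)$;
\item[(N4)] the premises of any other port $p$ have home $b(p)$.
\end{enumerate}
A \emph{proof-structure} (PS) is a net in which every $\oc$-port is a box. We
write $|S|$ for the number of ports of $S$. We write $S\equiv S'$ if $S$ and
$S'$ have the same conclusions and some bijection between their ports fixes
the conclusions and preserves all the data above.
\end{definition}

In each of the cases (N2)--(N4),
\begin{equation}\label{eq:inside}
\text{every premise of a port $p$ is inside $b(p)$.}
\end{equation}

A PS is \emph{typed} if its ports carry MELL formulas in the usual way. The
ports of an axiom have types $X$ and $X^\perp$ for a variable $X$. A port
labelled by $1$ or $\bot$ has that type. A port labelled by $\otimes$ or
$\parr$, with premises of types $C_1$ and $C_2$, has type $C_1\otimes C_2$ or
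$C_1\parr C_2$. A port labelled by $\oc$ or $\wn$ has a type $\oc C$ or
$\wn C$, and all its premises have type $C$. When we say that two typed PS's
have the same conclusions, this includes their types. Since the type of a port
determines those of its premises, any isomorphism $R\equiv R'$ then preserves
all types.

\section{Experiments and their expansions}\label{sec:experiments}

An experiment first takes copies of the boxes, and then gives values to the
ports of the resulting box-free net. We describe the first stage by a thick
subtree, in the sense of Boudes \cite{Boudes}, of the tree of boxes; see also
\cite{GPT20}.

\begin{definition}\label{def:pseudo}
A \emph{pseudo-experiment} of a net $S$ is a finite rooted tree $e$ whose
nodes are labelled as follows. The root $r$ is a \emph{copy of $\star$}. Every
other node is a \emph{copy of} some box $o$, and its parent is a copy of
$b(o)$.

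An \emph{occurrence} of a port $p$ is a pair $(p,c)$ where $c$ is a copy of
$b(p)$. The \emph{multiplicity} of an occurrence $(o,c)$ of a box is the
number of children of $c$ that are copies of $o$.

The \emph{expansion} $\T(e)$ is the following box-free net. Its ports are the
occurrences, and $(p,c)$ has the label of $p$. If $\{p,q\}$ is an axiom, so is
$\{(p,c),(q,c)\}$. If $q$ is a (left, right) premise of $p$, then $(q,c)$ is a
(left, right) premise of $(p,c')$, where $c'$ is the unique copy of $b(p)$ on
the path from $c$ to $r$, ends included; it exists by~\eqref{eq:inside}. We
identify each conclusion $p$ with $(p,r)$.
\end{definition}

If $S$ is a PS, then the $\oc$-ports of $\T(e)$ are exactly the occurrences of
boxes, and by (N2) \emph{their arities are their multiplicities}.

\begin{example}
Consider a PS whose conclusions are two boxes $o_1,o_2$ of type $\oc 1$ and a
port $p$ of type $\wn\bot$. Say that $p$ has $a_0$, $a_1$ and $a_2$ premises
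with homes $\star$, $o_1$ and $o_2$. If the boxes have multiplicities $n_1$
and $n_2$, then $p$ has arity $a_0+a_1n_1+a_2n_2$ in the expansion. Taking
$n_1=n_2$ does not separate $a_1$ from $a_2$. Taking $n_1=k$ and $n_2=k^2$
with $k$ large does.
\end{example}

Fix an infinite set $A$ of atoms. \emph{Points} are given by the grammar
\[
\alpha ::= \gamma \mid \gamma^\perp \mid 1 \mid \bot \mid
\alpha\otimes\alpha \mid \alpha\parr\alpha \mid
\oc[\alpha_1,\dots,\alpha_n] \mid \wn[\alpha_1,\dots,\alpha_n]
\qquad (\gamma\in A,\ n\geq 0).
\]
The points $\gamma$ and $\gamma^\perp$ are the \emph{literals}. The dual
$\alpha^\perp$ of $\alpha$ is obtained by exchanging everywhere $\gamma$ with
$\gamma^\perp$, $1$ with $\bot$, $\otimes$ with $\parr$, and $\oc$ with $\wn$.

\begin{definition}\label{def:experiment}
A \emph{valuation} of a box-free net gives a point to each port, in such a way
that the ports of an axiom have dual values, and the value of any other port
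is its label applied to the values of its premises. Its \emph{result} is its
restriction to the conclusions. It is \emph{atomic} if the values of the
$\ax$-ports are literals, and \emph{injective} if they are pairwise distinct
literals.

An \emph{experiment} of a PS $R$ is a pair $(e,v)$, where $e$ is a
pseudo-experiment of $R$ and $v$ is a valuation of $\T(e)$. The
\emph{interpretation} $\sm{R}$ is the set of the results of the experiments of
$R$. In the typed framework, each variable $X$ is interpreted by an infinite
set $A_X\subseteq A$, and occurrences of ports of type $X$ must take their
values in $A_X$.
\end{definition}

In both frameworks, every $e$ is part of an experiment $(e,v)$ with $v$
injective. Our first lemma is a form of the known fact that the result of such
an experiment describes $\T(e)$ \cite{dCTdF,dC}. The \emph{weight} $w(U)$ of a
box-free net $U$ is the number of its ports that are not $\ax$-ports. We set
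$w(e)=w(\T(e))$.

\begin{lem}\label{lem:read}
Let $U$ and $U'$ be box-free nets with the same conclusions. Suppose that an
injective valuation $v$ of $U$ and a valuation $v'$ of $U'$ have the same
result.
\begin{enumerate}
\item[(a)] There is an injection from the non-$\ax$ ports of $U'$ to those of
$U$ that preserves labels and arities.
\item[(b)] If $v'$ is atomic, or if $w(U')\geq w(U)$, then $U\equiv U'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ be the forest of the syntax trees of the result, with one tree for
each conclusion. By the definition of a valuation, $F$ is the forest of $U'$
in which each $\ax$-port $p$ has been replaced by the syntax tree of $v'(p)$.
The same holds for $U$ and $v$. Since $v$ is atomic, the non-literal nodes of
$F$ are exactly the non-$\ax$ ports of $U$. This gives~(a).

If $w(U')\geq w(U)$, this injection is onto. The trees that replace the
$\ax$-ports of $U'$ then contain only literals, so $v'$ is atomic. Finally, if
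$v'$ is atomic, the forests of $U$ and $U'$ are both identified with $F$. No
literal occurs twice in $F$, so in both nets the axioms are the pairs of
leaves that carry dual literals.
\end{proof}

\begin{definition}
A pseudo-experiment $e$ is \emph{$k$-injective} \cite{dC} if the
multiplicities of the occurrences of boxes are pairwise distinct and belong to
$\{k,k^2,k^3,\dots\}$. We write $\M(e)$ for the set of these multiplicities.

It is \emph{increasing} if, whenever $c$ is a copy of a box $o$ and has parent
$c_0$, every occurrence of a box of the form $(o_1,c)$ has greater
multiplicity than $(o,c_0)$.
\end{definition}

The \emph{height} of a box $o$ is $0$ if no box has home $o$. Otherwise it is
one more than the greatest height of a box with home $o$.

\begin{fact}\label{fact:exists}
Every net has a $k$-injective pseudo-experiment. It can be chosen so that
occurrences of higher boxes have smaller multiplicities.
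\end{fact}

\begin{proof}
Start with the root alone. At step $j=1,2,\dots$, choose among the occurrences
of boxes with multiplicity $0$ an occurrence $(o,c)$ with $o$ of greatest
height, and give $c$ exactly $k^j$ children that are copies of $o$. This
creates only occurrences of lower boxes. So the heights are exhausted in
decreasing order, and the process stops.
\end{proof}

\begin{lem}[Pruning]\label{lem:prune}
Among the $k$-injective pseudo-experiments of a net, those of least weight are
increasing.
\end{lem}

\begin{proof}
Let $e$ be $k$-injective and not increasing. Then there are a copy $c$ of a
box $o$, with parent $c_0$, and an occurrence $(o_1,c)$ of a box whose
multiplicity $m$ is smaller than the multiplicity $n$ of $(o,c_0)$. Among the
$n$ children of $c_0$ that are copies of $o$, delete $n-m$, \emph{including
$c$}, together with their descendants.

Now $(o,c_0)$ has multiplicity $m$. The only occurrence that had this
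multiplicity before, namely $(o_1,c)$, has disappeared. All the other
surviving occurrences keep their multiplicities. So the new pseudo-experiment
is $k$-injective, and its weight is smaller.
\end{proof}

\section{From $S[o,n]$ back to $S$}\label{sec:step}

\subsection{Opening a box}

Let $S$ be a net, let $o$ be a box with home $\star$, and let $I$ be the set
of the ports inside $o$. By (N1) and~\eqref{eq:inside}, the set $I$ contains
no conclusion, and it contains the premises and the axiom partners of its
elements. The \emph{doors} of $o$ are the ports outside $I$ that have a
premise in $I$. By (N2) and (N4), $o$ is a door and all the other doors are
$\wn$-ports.

\begin{definition}\label{def:open}
For $n\geq 1$, the net $S[o,n]$ is obtained from $S$ by replacing $I$ with
$I\times\{1,\dots,n\}$ and removing $o$ from the set of boxes. The port
$(p,i)$ has the label of $p$, and it is a box, a left premise or a right
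premise if $p$ is. Its target, axiom partner and home are those of $p$, where
a port $q\in I$ is read as $(q,i)$ and the home $o$ is replaced by $\star$.
The ports outside $I$ keep their labels, targets, partners and homes.
\end{definition}

Thus $o$ becomes a $\oc$-port of arity $n$. The boxes inside $o$ are
duplicated but remain boxes.

\begin{fact}\label{fact:open}
Let $e$ be an increasing $k$-injective pseudo-experiment of $S$ in which
$(o,r)$ has multiplicity $n$. Then $S[o,n]$ has an increasing $k$-injective
pseudo-experiment $f$ such that $\T(f)\equiv\T(e)$ and
$\M(f)=\M(e)\setminus\{n\}$.
\end{fact}

\begin{proof}
Let $c_1,\dots,c_n$ be the copies of $o$. To obtain $f$, regard each copy of a
box $o_1$ that is a proper descendant of $c_i$ as a copy of $(o_1,i)$, and
merge $c_1,\dots,c_n$ with the root. If $(p,c)$ is an occurrence in $e$ with
$p\in I$, then $c$ lies in the subtree of exactly one $c_i$, and we send
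$(p,c)$ to $((p,i),c)$. We send the other occurrences to themselves. By
Definitions~\ref{def:pseudo} and~\ref{def:open}, this is an isomorphism
$\T(e)\equiv\T(f)$. It matches the occurrences of boxes other than $(o,r)$
with the occurrences of boxes in $f$, and it preserves their multiplicities
and their nesting.
\end{proof}

\subsection{Counting components}

\begin{lem}[Cancellation]\label{lem:cancel}
Let $o$ and $o'$ be boxes with home $\star$ in nets $S$ and $S'$, and let
$n>|S|,|S'|$. If $S[o,n]\equiv S'[o',n]$, then $S\equiv S'$.
\end{lem}

\begin{proof}
Regard a net as a coloured graph on its ports. The colour of a port records
its label, whether it is a left premise, and its name if it is a conclusion.
There are three kinds of directed edges: from a port to its target, to its
axiom partner, and to its home unless this is $\star$. By (N2), the boxes are
the heads of the edges of the third kind. So $\equiv$ is isomorphism of
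coloured graphs.

Let $\varphi$ be an isomorphism from $S[o,n]$ to $S'[o',n]$. Let $I$ and $I'$
be the sets of the ports inside $o$ and $o'$, and let $D$ and $D'$ be the sets
of their doors. In $S[o,1]$ and $S'[o',1]$ we write $p$ for $(p,1)$.

\emph{The doors.} In $S[o,n]$, every door has arity at least $n$. Any other
port has the arity of the port of $S$ that it comes from, which is less than
$n$. The same holds in $S'[o',n]$. Hence $\varphi(D)=D'$. Moreover
$\varphi(o)=o'$, since these are the only $\oc$-ports in $D$ and $D'$. We
identify $D'$ with $D$ through $\varphi$. The four graphs $S[o,1]$, $S[o,n]$,
$S'[o',1]$ and $S'[o',n]$ now induce the same coloured graph on $D$.

\emph{The content.} By a \emph{component} of one of these four graphs we mean
a connected component of what remains when $D$ is deleted, directions being
ignored. Two components $C_1$ and $C_2$ are in the same \emph{class} if the
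coloured graphs induced on $C_1\cup D$ and $C_2\cup D$ are isomorphic by a map
that fixes $D$ pointwise.

In $S[o,1]$, every edge between $I$ and its complement goes from a premise to
a door. So each component of $S[o,1]$ is either contained in $I$ or disjoint
from $I$. For a class $\tau$, let $x_\tau$ and $y_\tau$ be the numbers of
components of class $\tau$ that are contained in $I$ and disjoint from $I$,
respectively. Define $x'_\tau$ and $y'_\tau$ in the same way from $S'[o',1]$
and $I'$. By construction, $S[o,n]$ has $n x_\tau+y_\tau$ components of class
$\tau$. Since $\varphi$ preserves classes,
\[
n x_\tau+y_\tau = n x'_\tau+y'_\tau .
\]
But $y_\tau\leq|S|<n$ and $y'_\tau\leq|S'|<n$. Hence $x_\tau=x'_\tau$ and
$y_\tau=y'_\tau$.

We can therefore match the components of $S[o,1]$ bijectively with those of
$S'[o',1]$, preserving classes, so that those contained in $I$ correspond to
those contained in $I'$. No edge joins two different components. So the
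isomorphisms between matched components, together with the identity on $D$,
form an isomorphism $\psi$ from $S[o,1]$ to $S'[o',1]$ with $\psi(I)=I'$ and
$\psi(o)=o'$.

Finally, $S$ is obtained from $S[o,1]$ by giving home $o$ to the ports of $I$
that have home $\star$, and similarly for $S'$. So $\psi$ is an isomorphism
from $S$ to $S'$.
\end{proof}

\begin{prop}\label{prop:increasing}
Let $S$ and $S'$ be nets in which each box has fewer than $k$ ports inside it.
Let $e$ and $e'$ be increasing $k$-injective pseudo-experiments of $S$ and
$S'$ such that $\T(e)\equiv\T(e')$ and $\M(e)=\M(e')$. If every element of
$\M(e)$ exceeds $|S|$ and $|S'|$, then $S\equiv S'$.
\end{prop}

\begin{proof}
By induction on $|\M(e)|$. If $\M(e)$ is empty, then neither net has a box
with home $\star$. So neither has any box, and
$S\equiv\T(e)\equiv\T(e')\equiv S'$.

Otherwise, let $n=\min\M(e)$. Since $e$ is increasing, the occurrence with
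multiplicity $n$ is of the form $(o,r)$, so that $o$ has home $\star$. In the
same way, $e'$ gives multiplicity $n$ to a box $o'$ of $S'$ with home $\star$.
We have
\[
|S[o,n]| \leq |S|+(n-1)(k-1) < nk,
\]
and likewise $|S'[o',n]|<nk$, whereas the elements of $\M(e)\setminus\{n\}$
are at least $nk$. Each box of these two nets has as many ports inside it as
the box that it comes from. So the induction hypothesis applies to the
pseudo-experiments given by Fact~\ref{fact:open}, and
$S[o,n]\equiv S'[o',n]$. By Lemma~\ref{lem:cancel}, $S\equiv S'$.
\end{proof}

\subsection{Injectivity}

\begin{theorem}[de Carvalho \cite{dC}]\label{thm:main}
Two PS's $R$ and $R'$, both typed or both untyped, that have the same
conclusions and satisfy $\sm{R}=\sm{R'}$ are isomorphic: $R\equiv R'$.
\end{theorem}

\begin{proof}
Fix $k>|R|,|R'|$. Among all the $k$-injective pseudo-experiments of $R$ and of
$R'$, which exist by Fact~\ref{fact:exists}, choose $e$ of least weight. By
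symmetry, we may assume that $e$ is a pseudo-experiment of $R$. Take an
experiment $(e,v)$ with $v$ injective. By hypothesis, some experiment
$(e',v')$ of $R'$ has the same result.

By Lemma~\ref{lem:read}(a), the $\oc$-ports of $\T(e')$ inject into those of
$\T(e)$ with their arities, so $e'$ is $k$-injective. Hence $w(e')\geq w(e)$,
and Lemma~\ref{lem:read}(b) gives $\T(e)\equiv\T(e')$. In particular
$\M(e)=\M(e')$ and $w(e)=w(e')$. So both $e$ and $e'$ have least weight, and
both are increasing by Lemma~\ref{lem:prune}.
Proposition~\ref{prop:increasing} gives $R\equiv R'$.
\end{proof}

Every typed MELL proof-net reduces to a cut-free one, and reduction preserves
the interpretation \cite{Girard,Danos}. As in \cite{dC}, it follows that two
proof-nets with atomic axioms and the same conclusions, possibly with cuts,
have the same interpretation if and only if they are $\beta$-equivalent.

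Proposition~\ref{prop:increasing} also gives the following refinement, which
is proved in Appendix~\ref{app:two}.

\begin{theorem}[de Carvalho \cite{dC}]\label{thm:two}
Every PS $R$ has two atomic experiments whose results $\alpha$ and $\beta$
have the following property: if $R'$ is a PS with the same conclusions, and
$\alpha$ and $\beta$ are results of atomic experiments of $R'$, then
$R\equiv R'$. In the typed framework, where all experiments are atomic, we
thus have $\{\alpha,\beta\}\subseteq\sm{R'}$ if and only if $R\equiv R'$.
\end{theorem}

\begin{rem}
The algorithm of \cite{dC} starts from an arbitrary $k$-injective point, with
$k$ greater than the arities and the number of boxes. We do not reprove this:
we choose the point, and we take $k$ greater than the number of ports. This
makes no difference to the statements of the two theorems.
\end{rem}

\begin{rem}
Among the lemmas, only Lemma~\ref{lem:read} needs the absence of cuts. Allow
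\emph{cuts}, that is, disjoint pairs of roots with the same home, which no
longer count as conclusions. Copy them like axioms in
Definitions~\ref{def:pseudo} and~\ref{def:open}, and make them a fourth kind
of edge in Lemma~\ref{lem:cancel}. Suppose that $R$ and $R'$ have the same
expansions up to $\equiv$. Choose $e$ as in the proof of
Theorem~\ref{thm:main}, and $e'$ with $\T(e')\equiv\T(e)$. The end of that
proof gives $R\equiv R'$. This is the invertibility of the Taylor expansion
\cite{dC18}.
\end{rem}

\appendix

\section{Proof of Theorem~\ref{thm:two}}\label{app:two}

The hypothesis is no longer symmetric in $R$ and $R'$, so we cannot minimize
over both. In place of Lemma~\ref{lem:prune} we use an observation of
de Carvalho \cite{dC}, which we prove again: the multiplicities determine the
heights.

\begin{lem}\label{lem:height}
Let $e$ be a $k$-injective pseudo-experiment of a PS $R$ with $|R|<k$. Let
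$\M_i$ be the set of the multiplicities of the occurrences of boxes of height
at least $i$. Then $\M_i$ depends only on $i$, $k$ and $\M(e)$.
\end{lem}

\begin{proof}
We have $\M_0=\M(e)$, and we show that $\M_i$ determines $\M_{i+1}$. For
$m\in\M(e)$, let $o_m$ be the box that has an occurrence of multiplicity $m$.
Among the boxes of height at least $i$, let $a$ be the number with home
$\star$ and let $a_m$ be the number with home $o_m$. Counting the occurrences
$(o,c)$ of these boxes according to the node $c$ gives
\[
|\M_i| = a+\sum_{m\in\M(e)} a_m\, m .
\]
The numbers $m$ are distinct powers of $k$ greater than $1$, and $a,a_m<k$. So
this is the expansion of $|\M_i|$ in base $k$, which determines the $a_m$.
Finally, $m\in\M_{i+1}$ if and only if $a_m\neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Fix $k>|R|$. Let $e_1$ be the pseudo-experiment of $R$ in which every
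multiplicity is $1$. Let $e$ be a $k$-injective one in which higher boxes have
smaller multiplicities (Fact~\ref{fact:exists}). Let $\alpha$ and $\beta$ be
the results of experiments $(e_1,v_1)$ and $(e,v)$ with $v_1$ and $v$
injective.

Let $R'$ be as in the statement. By Lemma~\ref{lem:read}(b), it has
pseudo-experiments $e'_1$ and $e'$ with $\T(e'_1)\equiv\T(e_1)$ and
$\T(e')\equiv\T(e)$. Every multiplicity in $e'_1$ is then $1$, so each port of
$R'$ has exactly one occurrence in $e'_1$. Hence
$|R'|=|\T(e'_1)|=|\T(e_1)|=|R|<k$.

Likewise, $e'$ is $k$-injective and $\M(e')=\M(e)$. By Lemma~\ref{lem:height},
each multiplicity belongs to boxes of the same height in $e$ and in $e'$. So
in $e'$ too, higher boxes have smaller multiplicities. A box is higher than
the boxes inside it, so $e$ and $e'$ are both increasing.
Proposition~\ref{prop:increasing} gives $R\equiv R'$.
\end{proof}

\section{The inductive definitions
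(Definitions~\ref{def:net} and~\ref{def:experiment})}\label{app:dictionary}

\paragraph{Proof-structures.}
In \cite{dC}, PS's are defined by induction on the depth. Each box $o$ has a
content, and a map sends each conclusion of this content to $o$, to a
$\wn$-port, or to an auxiliary port labelled by $\circ$.\footnote{As always in
MELL, exactly one conclusion is sent to $o$. This is used in \cite{dC} when
the arity of an expanded $\oc$-port is identified with its number of copies.}
The $\circ$-ports obey the following rules. They occur only as conclusions of
contents, they are the target of no wire, and they are never sent to a
$\oc$-port. Each of them is the image of some conclusion of a deeper content.
Two $\circ$-ports of the same content have different images.

To obtain a PS in the sense of Definition~\ref{def:net}, take the disjoint
union of the ports at all depths, leaving out the $\circ$-ports. The home of a
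port is its innermost box. The target of a conclusion of a content is found by
following the maps until they reach a port that is not labelled by $\circ$.

This loses no information. By the rules above, every $\circ$-port lies on the
route from some premise to a $\wn$-port, and two $\circ$-ports of the same
content lead to different $\wn$-ports. So the $\circ$-ports of the content of
$o$ correspond bijectively to the $\wn$-ports that are not inside $o$ and have
a premise whose home is a box inside $o$. The $\circ$-ports and the maps are
therefore determined by the targets and the homes, and an isomorphism in our
sense extends to an isomorphism in the sense of \cite{dC}.

\paragraph{Experiments.}
In \cite{dC}, an experiment gives a value to each port at depth $0$, and to
each box at depth $0$ a finite multiset of experiments of its content.
Unfolding these nested multisets, with repetitions, yields a tree $e$ as in
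Definition~\ref{def:pseudo} and a value for each occurrence. The multiset at
an exponential port is required to collect, over all copies, the values of the
ordinary ports sent to it and the elements of the multisets at the
$\circ$-ports sent to it. Once the $\circ$-ports are eliminated by
substitution, this says that the multiset at $(p,c)$ consists of the values of
the premises of $(p,c)$ in $\T(e)$. The conditions at the other ports are
those of Definition~\ref{def:experiment}. So the values form a valuation of
$\T(e)$. Conversely, a valuation of $\T(e)$ gives an experiment in the sense
of \cite{dC}, the values of the $\circ$-ports being defined by their
equations. The result is the same in both presentations.

\paragraph{Points.}
Our points are those of the untyped model of \cite{dC}, with connectives
written in place of signs. In the typed model, the elements of the set
interpreting a formula $C$ are built from atoms, a constant $\ast$, pairs and
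multisets, and carry no connectives. Marking each node of such an element with
the corresponding connective, unit or polarity of $C$ embeds this set into our
set of points. The embedding depends only on $C$. So, for PS's with the same
typed conclusions, it affects neither the equality of interpretations nor
membership in them.

\end{document}
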